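# Supersolid order of large dipolar spins on the triangular lattice: a proof at positive temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the XXZ model on the triangular lattice with dipolar repulsion and dipolar tunneling. Quantum Monte Carlo simulations of up to 144 spins found signs of a supersolid in this model, but left its survival in large systems open. We prove that, for every sufficiently large spin $S$, a supersolid exists in the thermodynamic limit at positive temperature. It has both $\sqrt3\times\sqrt3$ crystalline order and true off-diagonal long-range order. It occupies a strip just below the tunneling strength $|\tan\theta|=(1-1/\sqrt3)/2$, and we determine both order parameters asymptotically. We also prove that the winding-number superfluid fraction diverges with system size. The results extend to van der Waals repulsion. They do not cover $S=1/2$.

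## 1. Introduction

Arrays of ions, polar molecules and Rydberg atoms realize spin models with power-law couplings. A basic example is

$$
\mathcal H=\sum_{i<j}\frac{\cos\theta\,S_i^zS_j^z+\sin\theta\,(S_i^xS_j^x+S_i^yS_j^y)}{|i-j|^3}-\mu\sum_iS_i^z ,\qquad -\frac\pi2<\theta<0. \tag{1}
$$

In the language of bosons, the first term is a repulsion and the second is a tunneling. A supersolid is a phase in which the bosons crystallize and condense at the same time.

Maik, Hauke, Dutta, Zakrzewski and Lewenstein [1] simulated (1) for $S=1/2$ on triangular lattices of side $L\le12$. They found a region with nonzero structure factor and superfluid fraction. However, the structure factor dropped strongly with $L$, so they could not decide whether this region persists. They also found that the superfluid fraction grows with $L$ when the tunneling is dipolar.

We settle both points for large finite $S$. All estimates are uniform in the volume.

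## 2. Review of earlier results

The classical three-sublattice states of the nearest-neighbor model were analyzed in [2], and its quantum supersolid was found numerically in [3]. Dipolar repulsion with short-range tunneling was studied in [4,5]. The closest recent work is that of Homeier et al. [6], who simulated a supersolid with dipolar tunneling and $r^{-6}$ repulsion. A diverging superfluid density was reported for long-range chains in [7]. None of these works proves long-range order.

Slowly decaying couplings are known to allow continuous symmetry breaking in two dimensions [8,9]. The standard quantum proofs, including those for large spin [10], use reflection positivity. That method is not available here, since the mirror lines pass through sites and the field is nonzero. We know of no earlier proof of supersolidity for (1) at any spin.

We borrow several ideas. These are coherent states [11], coarse-grained contours [12], the quantum Peierls strategy of Yin and Lucas [13], Dyson's scale-by-scale comparison of block spins [14], and the measurement of a random sample of spins [15]. Two steps are specific to this paper. We erase contours in the presence of dipolar tails and a fluctuating condensate phase. We also use the diamagnetic inequality in place of an infrared bound.

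## 3. Dipolar spins on the triangular lattice

Write sites as $x=x_1a_1+x_2a_2$, with $a_1=(1,0)$ and $a_2=(1/2,\sqrt3/2)$. Let $\Lambda$ be the rhombic torus of side $L=3\cdot2^n$, with $N=L^2$ sites. Fix $p\ge3$ and put

$$J_{xy}=|x-y|^{-3},\qquad V_{xy}=|x-y|^{-p}\qquad\text{for }0<|x-y|<L/2,$$

with both couplings zero otherwise. With $\mathbf s=\mathbf S/S$, we study

$$
H=\sum_{\{x,y\}}\left[V_{xy}s^3_xs^3_y-\tau J_{xy}(s^1_xs^1_y+s^2_xs^2_y)\right]-h\sum_xs^3_x .
$$

For $p=3$ this is $\mathcal H/(S^2\cos\theta)$, with $\tau=|\tan\theta|$ and $h=\mu/(S\cos\theta)$. For $p=6$ it is the spin-$S$ version of the model in [6]. Brackets denote Gibbs averages for $H$ at temperature $T$.

Let $Q=(4\pi/3,0)$. Summing over the infinite lattice, define

$$
Z_p=\sum_{v\ne0}|v|^{-p},\qquad \Delta=\tfrac12(1-3^{1-p/2})Z_p,\qquad \tau_c=\Delta/Z_3 .
$$

For $p=3$ this gives $\tau_c=(1-1/\sqrt3)/2$, that is, $\theta_c\approx-0.208$.

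Let $H_\varphi$ be $H$ with the boundary condition twisted by an angle $\varphi$ along $a_1$. Let $F(\varphi)$ be its total free energy, and put $\Upsilon(\varphi)=F(\varphi)-F(0)$.

**Theorem 1 (supersolid).** Let $0<m<1$, $h=(Z_p+\Delta)m/3$ and $\eta>0$. There is $\tau_1<\tau_c$ with the following property. For each $\tau\in(\tau_1,\tau_c)$ there are positive $S_0,T_0,L_0,c,C$ such that, for $S\ge S_0$, $0<T\le T_0$, $L\ge L_0$, all $x\ne y$ and all $|\varphi|\le\pi$,

$$
\left|\langle s^3_xs^3_y\rangle-\tfrac{m^2}{9}\big(1+8\cos Q\cdot(x-y)\big)\right|\le\eta, \tag{2}
$$

$$
\left|\langle s^1_xs^1_y+s^2_xs^2_y\rangle-(1-m^2)\right|\le\eta, \tag{3}
$$

$$
cL\varphi^2-CL^{2/3}\le\Upsilon(\varphi)\le CL\varphi^2 . \tag{4}
$$

The constants are locally uniform in $m$ and $\tau$, so the supersolid region has nonempty interior. In the normalization of [1], the structure factor is close to $m^2/9$. The filling is close to $1/2+m/6$. Reversing $h$ gives the fillings between $1/3$ and $1/2$. For (1), the temperatures covered are of order $S^2$.

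**Theorem 2 (superfluid).** Let $\tau>\tau_c$ and $\eta>0$, and suppose that $z_*=h/(Z_p+\tau Z_3)$ lies in $(-1,1)$. For large $S$, small $T$ and large $L$, the correlations in (2) and (3) are within $\eta$ of $z_*^2$ and $1-z_*^2$ respectively, and (4) holds.

Thus $\tau_c$ is the exact threshold for the crystalline order parameter as $S\to\infty$ and $T\to0$.

**Corollary.** Let $W$ be the winding number of the world lines along $a_1$. Under either theorem, $\langle W^2\rangle\ge cL^{1/3}$ for large $L$. Hence the superfluid fraction $T\langle W^2\rangle/4$ diverges.

*Proof.* The world-line expansion gives $e^{-\Upsilon/T}=\langle\cos\varphi W\rangle\ge1-\varphi^2\langle W^2\rangle/2$. In (4), take $\varphi^2$ to be a large constant times $L^{-1/3}$. ∎

Throughout, $L$ is large. In the proofs we replace $Z_3$ and $Z_p$ by the row sums of $J$ and $V$, keeping $\Delta$ and $h$ fixed. This changes $m$ and $z_*$ by $O(1/L)$. We put

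$$\varepsilon=\Delta-\tau Z_3 .$$

In the proof of Theorem 1, $\varepsilon$ is small and positive, and constants $c,C>0$ do not depend on $\varepsilon,S,T,L$.

### 3.1 The classical limit

For a field $u_x=(z_x,r_x)\in\mathbb R^2$, define

$$
E(u)=\sum_{\{x,y\}}\left(V_{xy}z_xz_y-\tau J_{xy}r_xr_y\right)-h\sum_xz_x .
$$

We call $u$ a *spin configuration* if $r_x=\sqrt{1-z_x^2}$. This describes unit spins with aligned azimuths. For spin configurations, completing the square gives

$$
E(u)=\tfrac12\big\langle z-\tfrac m3,(V+\Delta)(z-\tfrac m3)\big\rangle+\frac\tau2\sum_{\{x,y\}}J_{xy}(r_x-r_y)^2-\frac\varepsilon2\sum_xz_x^2+\text{const}. \tag{5}
$$

Let $f(k)=|1+e^{ik\cdot a_1}+e^{ik\cdot a_2}|^2$. Modulo the reciprocal lattice, $f$ vanishes only at $\pm Q$, and it does so quadratically.

**Lemma 1.** The Fourier transform of $V$ satisfies $\hat V(k)+\Delta\ge cf(k)-CL^{-2}$ and $|\hat V(Q)+\Delta|\le CL^{-2}$.

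*Proof.* First omit the cutoff at $L/2$. The sublattice on which $e^{iQ\cdot v}=1$ is the lattice rotated and dilated by $\sqrt3$. Elsewhere $\cos Q\cdot v=-1/2$. Hence $\hat V(Q)=-\Delta$.

Put $\Theta_t(k)=\sum_ve^{-t|v|^2}\cos k\cdot v$. Then

$$
\hat V(k)-\hat V(Q)=\frac1{\Gamma(p/2)}\int_0^\infty t^{p/2-1}\,[\Theta_t(k)-\Theta_t(Q)]\,dt .
$$

Baernstein's theorem [16, Theorem 1] states that the heat kernel of the hexagonal torus is minimal, at every time, at the barycenters of the fundamental triangles. That is, $\Theta_t(k)\ge\Theta_t(Q)$. It was applied to lattice energies in this way in [17].

The nearest neighbors contribute $e^{-t}f(k)$ to the bracket. By rotation symmetry, every other shell has vanishing gradient at $\pm Q$. For $t\ge1$ these shells therefore contribute at most $Ce^{-3t}f(k)$ in absolute value. Integrating over large $t$ gives $\hat V+\Delta\ge cf$.

The cutoff removes a term of size at most $C/L$, which is absorbed where $f\ge1$. Where $f\le1$, we have $|1-e^{ik\cdot a_i}|\ge c$ for $i=1$ or $2$. One summation by parts then bounds the removed term by $CL^{-2}$. ∎

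We use four reference patterns. For $j=0,1,2$, the crystal $z^j$ equals $-m$ on the sublattice $x_1-x_2\equiv j\pmod 3$ and $+m$ elsewhere. The fourth pattern is the constant $m/3$. Let $u^j$ be the spin configuration of $z^j$, and put $r_*=\sqrt{1-m^2}$. Note that

$$|u_x-u^j_x|\le C|z_x-z^j_x|$$

for every spin configuration $u$.

The *cell* at $x$ is $\{x,\,x+a_1,\,x+a_2,\,x+a_1+a_2\}$. Let $b_x$ be the squared distance, on this cell, from $z$ to the nearest pattern. Let $\chi_x=1$ if that pattern is the constant one, and $\chi_x=0$ otherwise. Put $e_x=b_x+\varepsilon\chi_x$.

**Lemma 2.** Every spin configuration satisfies

$$
E(u)-E(u^0)\ge c\sum_xe_x-C\varepsilon^2\,\#\{x:b_x>0\}-C . \tag{6}
$$

*Proof.* The quadratic form with symbol $f$ is the sum of squared triangle sums, over triangles of either orientation. By Lemma 1, the first two terms of (5) are therefore at least

$$
c\sum_{\triangle}\Big[\Big(\sum_{y\in\triangle}z_y-m\Big)^2+\sum_{\{y,y'\}\subset\triangle}(r_y-r_{y'})^2\Big]-C .
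$$

At $u^0$ these two terms are $O(1)$.

A bracket vanishes only if the three $|z_y|$ agree and the $z_y$ sum to $m$. Its zeros are thus exactly the four patterns. They are nondegenerate. Indeed, a null direction $\dot z$ has $z_y\dot z_y$ independent of $y$ and $\sum\dot z_y=0$. Since $\sum1/z_y$ equals $1/m$ or $9/m$, this forces $\dot z=0$.

The two triangles of a cell share an edge, and an edge distinguishes the four patterns. By compactness, the sum above is at least $c\sum b_x-C$.

Finally,

$$-\frac\varepsilon2(z_x^2-m^2)\ge\frac49m^2\varepsilon\chi_x-C\varepsilon\sqrt{b_x}.$$

Young's inequality absorbs the last term, at a cost $C\varepsilon^2$ where $b_x>0$. ∎

### 3.2 Quantum trial states

Write $\operatorname{Ent}$ for the von Neumann entropy, and $\mathcal F(\rho)=\operatorname{Tr}\rho H-T\operatorname{Ent}\rho$.

**Diamagnetic inequality.** In the $S^3$ basis, the off-diagonal entries of $H$ are nonpositive, so its Gibbs state has nonnegative entries. Let $\tilde H$ be obtained by replacing $J_{xy}$ with Hermitian complex tunneling amplitudes of modulus at most $J_{xy}$. Comparing the Dyson expansions term by term gives $\operatorname{Tr}e^{-\tilde H/T}\le\operatorname{Tr}e^{-H/T}$. Hence every state $\rho$ satisfies

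$$
F(0)\le\operatorname{Tr}\rho\tilde H-T\operatorname{Ent}\rho . \tag{7}
$$

In particular $\Upsilon\ge0$.

**Measurement.** Measure the spins of a set $U$ using the coherent-state resolution of the identity. The outcome is a family $\Omega$ of unit vectors, and it leaves a conditional state $\rho_\Omega$ outside $U$. In expectations of products over distinct sites, a measured $\mathbf s_x$ can be replaced exactly by $\kappa\Omega_x$, where $\kappa=1+1/S$ [11]. Moreover,

$$
\operatorname{Ent}\rho\le|U|\log(2S+1)+\mathbb E\operatorname{Ent}\rho_\Omega . \tag{8}
$$

This is monotonicity of relative entropy under the measurement. The reference state is the maximally mixed state on $U$ tensored with the marginal of $\rho$ outside $U$.

The variables $\Omega^3_x$ can be generated by first measuring the $s^3_x$ and then adding independent noise. Given $s_x^3=z$, the variable $\Omega_x^3$ has a rescaled beta law with mean $z/\kappa$ and variance at most $1/(2S+3)$. So in this coupling

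$$
\mathbb E|\Omega^3_x-s^3_x|\le CS^{-1/2}. \tag{9}
$$

**Preparation.** Let $\mathbf n$ be a unit vector and $0<\delta<1/2$. Mix equally the top $\lceil\delta(2S+1)\rceil$ eigenstates of $\mathbf n\cdot\mathbf S$. This *smeared state* has entropy at least $\log(\delta(2S+1))$. Its mean spin $\langle\mathbf s\rangle$ is parallel to $\mathbf n$ and has length at least $1-2\delta$.

The next lemma conditions the Gibbs state on a rare event at small cost.

**Lemma 3.** Let $\rho$ be the Gibbs state of $H$. Let $D\ge0$ be a function of $(s^3_x)_{x\in U}$ that is 1-Lipschitz in each variable. Put $M=e^{-\sqrt SD}$, $\nu=\operatorname{Tr}\rho M^2$ and $\rho_M=M\rho M/\nu$. Then

$$
\mathcal F(\rho_M)\le F(0)+T\log\frac1\nu+\frac{C|U|}S,\qquad \operatorname{Tr}\rho_MD\le\frac{\log(1/\nu)}{2\sqrt S}.
$$

*Proof.* The state $\tilde\rho=\rho^{1/2}M^2\rho^{1/2}/\nu$ has the same spectrum as $\rho_M$, and $\tilde\rho\le\rho/\nu$. Operator monotonicity of the logarithm gives $\mathcal F(\tilde\rho)\le F(0)+T\log(1/\nu)$. Since $\rho$ commutes with $H$,

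$$
\mathcal F(\rho_M)-\mathcal F(\tilde\rho)=-\frac{\operatorname{Tr}\rho[M,[M,H]]}{2\nu}=\frac1{2\nu}\sum_{z\ne z'}\rho_{z'z}|H_{zz'}|(M_z-M_{z'})^2 .
$$

Only hops that meet $U$ contribute. Each changes $D$ by at most $2/S$, so $(M_z-M_{z'})^2\le(C/S)M_zM_{z'}$. The entries of $\rho$ are nonnegative. The right side is therefore at most $C/S$ times the $\rho_M$-expectation of the tunneling operator for these hops, whose norm is at most $C|U|$.

The second claim is Jensen's inequality applied to $\operatorname{Tr}\rho_Me^{2\sqrt SD}=1/\nu$. ∎

### 3.3 Crystalline order at low temperature

Choose $w=3\cdot2^k$ comparable to $\varepsilon^{-8/7}$, and tile $\Lambda$ with $w\times w$ blocks. Distances to sets are measured in the maximum norm $\|\cdot\|$ of lattice coordinates. Blocks *touch* if they meet along an edge or at a corner. Let $B^+$ be the $3w\times3w$ square centered on the block $B$.

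Call $B$ *good with label $j$* if $\sum_{B^+}(z_x-z_x^j)^2<w$. Call it *bad* if it has no label. For small $\varepsilon$, labels are unique and agree on touching good blocks. Every bad block satisfies

$$
\sum_{x\in B^+}e_x\ge c\sqrt w . \tag{10}
$$

To see this, denote the sum by $\mathfrak e$, and assign to each $x\in B^+$ the nearest pattern on its cell. Adjacent cells with different patterns have $b_x+b_{x'}\ge c$, so there are at most $C\mathfrak e$ such pairs. By the isoperimetric inequality in a square, all but $C\mathfrak e^2$ sites have the most frequent pattern. If that pattern is a crystal, then $w\le\mathfrak e+C\mathfrak e^2$. If it is the constant, then $\mathfrak e\ge\varepsilon w^2$. Both cases give (10).

A *contour* $(\Gamma,\sigma)$ consists of a nonempty set $\Gamma$ of blocks and a labeling $\sigma$ of the other blocks by $0,1,2$ that agrees on touching blocks. Write $|\Gamma|$ for the number of blocks, and put $U=\{x:\operatorname{dist}(x,\Gamma)\le2w\}$.

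Let $\mathcal E\subset[-1,1]^U$ be the closed event that

- every block of $\Gamma$ is bad, and
- every other block $B$ touching $\Gamma$ has $\sum_{B^+}(z_x-z_x^{\sigma(B)})^2\le w$.

On $\mathcal E$,

$$
\sum_{x\in U\setminus\Gamma}|u_x-u_x^{\sigma(x)}|^2\le Cw|\Gamma| . \tag{11}
$$

Let $X_j$ be the set of sites outside $U$ with label $j$. Let $\mathcal T_j$ be the translation by $0$ or $\pm a_1$ that takes $u^j$ to $u^0$. The sets $\mathcal T_jX_j$ are disjoint. Their joint complement $U'$ has $|U|$ sites.

**Lemma 4 (erasing a contour).** Suppose $|u_x|\le1$ everywhere, and that on $U$ the field $u$ is a spin configuration with $z\in\mathcal E$. For small $\varepsilon$ there is a field $u'$ that equals $\mathcal T_ju$ on $\mathcal T_jX_j$, is a spin configuration on $U'$, and satisfies

$$E(u')\le E(u)-c\sqrt w\,|\Gamma| .$$

*Proof.* For an integer $t\in[4w/3,5w/3]$, let $I=\{x:\operatorname{dist}(x,\Gamma)\le t\}$. Let $O_j$ be the set of sites outside $I$ with label $j$. A segment joining different $O_j$ must cross $\Gamma$, so these sets are more than $2w$ apart.

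Let $u''$ equal $u$ on $I$ and $u^j$ on $O_j$. Put

$$g_j=(u-u^j)1_{O_j},\qquad u'=u^0+\sum_j\mathcal T_jg_j .$$

With $G=\operatorname{diag}(V,-\tau J)$, expansion of the quadratic function $E$ gives

$$
\begin{aligned}
E(u)-E(u')={}&E(u'')-E(u^0)+\sum_j\langle g_j,G(u''-u^j)\rangle\\
&+\sum_{i<j}\big[\langle g_i,Gg_j\rangle-\langle\mathcal T_ig_i,G\mathcal T_jg_j\rangle\big].
\end{aligned}\tag{12}
$$

Below, $b,\chi,e$ refer to the spin configuration $u''$. They vanish outside the at most $Cw^2|\Gamma|$ cells that meet $I$. By (10), $\sum e_x\ge c\sqrt w|\Gamma|$. By (6) and $\varepsilon^2w^2\le Cw^{1/4}$,

$$
E(u'')-E(u^0)\ge c\sum_xe_x-Cw^{1/4}|\Gamma| . \tag{13}
$$

Split $G=G^{\rm near}+G^{\rm far}$ using a Lipschitz cutoff on scale $w$. Choose it so that $G^{\rm far}(v)=0$ for $\|v\|\le w/8$ and $G^{\rm near}(v)=0$ for $\|v\|\ge w/4$.

*Translation errors.* Put $\gamma(v)=\max_{|v'|\le2}|G^{\rm far}(v+v')-G^{\rm far}(v)|$. Then $\sum_v|v|\gamma(v)\le C/w$. This includes the jump of the couplings at distance $L/2$, which contributes $C/L$.

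If $x\in O_j$ and $x+v\notin O_j$, the segment between them comes within $2w$ of $\Gamma$. For $|v|\ge cw$, there are at most $Cw|v||\Gamma|$ such sites $x$. Thus

$$
\sum_{x\in O_j,\ y\notin O_j}\gamma(y-x)\le C|\Gamma| . \tag{14}
$$

This bounds the second line of (12) by $C|\Gamma|$.

*Near part.* A contributing pair in $\langle g_j,G^{\rm near}(u''-u^j)\rangle$ lies in $U\setminus\Gamma$, has label $j$, and is separated by the boundary of $I$. If $t$ is chosen uniformly, a given pair is separated with probability at most $C|x-y|/w$. By (11), some $t$ makes the total near part at most

$$
\frac Cw\sum_{0<\|v\|\le w}|v|^{-2}\cdot w|\Gamma|\le C|\Gamma|\log w .
$$

Fix this $t$.

*Far part.* Let $q=u''-u^j$, which is bounded and vanishes on $O_j$. Let $\bar q_y$ be its average over $\{y,y+a_1,y+a_2\}$. Summation by parts and (14) show that $q-\bar q$ contributes at most $C|\Gamma|$.

The three crystals have the same triangle averages, so $|\bar q_y|\le C(\sqrt{b_y}+\chi_y)$. The absolute row sums of $G^{\rm far}$ are at most $C/w$. Hence $\bar q$ contributes at most

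$$
\frac Cw\sum_y(\sqrt{b_y}+\chi_y)\le\frac c2\sum_ye_y+C|\Gamma| ,
$$

summed over $j$, with $c$ as in (13). Here we used Young's inequality on the $Cw^2|\Gamma|$ relevant cells, and the fact that $\varepsilon w$ is large.

Altogether, $E(u)-E(u')\ge(c\sqrt w-Cw^{1/4})|\Gamma|$. ∎

Let $\mathbb P$ be the joint distribution of the $s^3_x$ in the Gibbs state.

**Lemma 5 (Peierls bound).** Fix a small $\varepsilon$ and any $K$. For large $S$ and small $T$, every contour satisfies $\mathbb P(\mathcal E)\le e^{-K|\Gamma|}$, uniformly in $L$.

*Proof.* We may assume $\mathcal E\neq\emptyset$. Apply Lemma 3 with $D$ the $\ell^1$-distance to $\mathcal E$, so that $\mathbb P(\mathcal E)\le\nu$. Measure $U$ in the state $\rho_M$. By (9) and Lemma 3,

$$
\mathbb ED(\Omega^3)\le S^{-1/2}\big(C|U|+\log(1/\nu)\big). \tag{15}
$$

Given $\Omega$, define a field $u$ as follows. On $U$, take the spin configuration of a point of $\mathcal E$ nearest to $\Omega^3$. Outside $U$, take $u_y=(\langle s^3_y\rangle_\Omega,\ |\langle s^1_y+is^2_y\rangle_\Omega|)$, with averages in $\rho_\Omega$.

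Let $E_U$ be the part of $E$ involving $U$, and let $H_{\rm out}$ be the part of $H$ not involving $U$. Aligning azimuths can only lower the energy. Also $|r-r'|\le\delta+|z-z'|/\delta$ for spin configurations. Therefore

$$
\operatorname{Tr}\rho_MH\ge\mathbb E\Big[\langle H_{\rm out}\rangle_\Omega+E_U(u)-C|U|(\delta+1/S)-\frac C\delta D(\Omega^3)\Big]. \tag{16}
$$

Take $u'$ from Lemma 4, and construct a trial state. Move the spins of $\rho_\Omega$ from $X_j$ to $\mathcal T_jX_j$. On $U'$, put smeared states with directions $(r'_x,0,z'_x)$. On each bond between $U'$ and its complement, choose the phase of the tunneling amplitude so that the bond has its aligned energy. The diamagnetic inequality (7) permits this choice.

Among the bonds outside $U$, only those joining different $X_j$ change. By (14), their total change is $O(|\Gamma|)$, both in $H_{\rm out}$ and in the classical energy. Thus (7) and Lemma 4 give

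$$
\begin{aligned}
F(0)\le{}&\langle H_{\rm out}\rangle_\Omega+E_U(u)-c\sqrt w|\Gamma|+C|\Gamma|+C\delta|U|\\
&-T\operatorname{Ent}\rho_\Omega-T|U|\log(\delta(2S+1)).
\end{aligned}
$$

Average over $\Omega$, and use (8), (15), (16) and Lemma 3. The result is

$$
c\sqrt w|\Gamma|\le\Big(T+\frac C{\delta\sqrt S}\Big)\log\frac1\nu+C|\Gamma|+C|U|\Big(\delta+\frac1{\delta\sqrt S}+T\log\frac1\delta\Big).
$$

Take $\delta=w^{-2}$ and recall that $|U|\le25w^2|\Gamma|$. For large $S$ and small $T$, the last two terms are at most $C|\Gamma|$, which is less than half the left side. The coefficient of $\log(1/\nu)$ can be made arbitrarily small. ∎

**Proof of (2).** Put $\ell=L/w$, and consider the connected components of the bad blocks. Call a component *small* if it fits in a square of $\ell/4$ blocks per side, and *large* otherwise.

We use a boundary-connectivity fact [18]. For a finite connected set of planar blocks, the blocks that touch it from any one component of its complement form a connected set. Around a small component these blocks are good, so they share a label. Each small component therefore defines a contour whose event $\mathcal E$ occurs.

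The *hull* of a small component is its union with the holes it encloses. Two hulls are nested or do not touch, and no hull touches a large component. Let $\Gamma_\infty$ be the union of the large components. Give each maximal hull its exterior label, and give the remaining blocks outside $\Gamma_\infty$ their own labels. This labeling agrees on touching blocks. If $\Gamma_\infty\ne\emptyset$, it defines a contour whose event occurs. If $\Gamma_\infty=\emptyset$, it is constant.

At most $C^n$ small contours with $n$ blocks have a hull containing a given block. There are also at most $C^n$ possible contours $(\Gamma_\infty,\sigma)$ with $n$ blocks. Indeed, such a contour has at most $4n/\ell$ components, whose positions contribute at most $\ell^{8n/\ell}\le C^n$. In both counts, $\sigma$ is determined by its values on at most $8n$ boundary blocks.

By Lemma 5, both the probability that $\Gamma_\infty\ne\emptyset$ and the probability that a given block lies in a hull can be made arbitrarily small. Consequently

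$$
\mathbb E\min_j\frac1N\sum_x(z_x-z_x^j)^2\le\frac2w .
$$

By translation invariance, $\langle s_x^3s_y^3\rangle=\mathbb E\,N^{-1}\sum_vz_{x+v}z_{y+v}$. For each crystal, the average over $v$ equals $\frac{m^2}9(1+8\cos Q\cdot(x-y))$. Cauchy–Schwarz gives (2) with error $O(w^{-1/2}+1/L)$. ∎

### 3.4 Phase coherence at finite temperature

Let $\Omega$ now be the outcome of measuring all spins in the Gibbs state $\rho_\varphi$ of $H_\varphi$. Put $\xi_x=\Omega_x^1+i\Omega_x^2$ and $u_x=(z_x,r_x)=(\Omega^3_x,|\xi_x|)$. Extend $\xi$ to the plane by

$$\xi_{x+La_1}=e^{i\varphi}\xi_x,\qquad \xi_{x+La_2}=\xi_x .$$

The mean tunneling energy of a bond is then $-\tau\kappa^2J_{xy}\,\mathbb E\operatorname{Re}\bar\xi_x\xi_y$.

Tile $\Lambda$ with blocks of side $R=3\cdot2^k\le L/8$, and let $\psi_B$ be the average of $\xi$ over $B$. Let $A_R$ be the average, over touching pairs of blocks, of

$$\mathbb E\big[\,|\psi_B||\psi_{B'}|-\operatorname{Re}\bar\psi_B\psi_{B'}\big].$$

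**Lemma 6 (alignment).** For all $S\ge1/2$ and $T>0$,

$$
A_R\le C\big(R^{-1/3}+R\,\Upsilon/L^2\big). \tag{17}
$$

*Proof.* In each block choose $n=\lceil R^{2/3}\rceil$ sites independently and uniformly. Measure only these spins, and replace them by maximally mixed states. By (8), the mean entropy does not decrease. The energy changes by at most $Cn(L/R)^2$.

The sample mean $\hat\psi_B$ satisfies $\mathbb E|\hat\psi_B-\psi_B|^2\le1/n$. For touching blocks, let $\alpha$ be the argument of $\overline{\hat\psi_B}\,\hat\psi_{B'}$. Then

$$
\mathbb E\operatorname{Re}(e^{-i\alpha}\bar\psi_B\psi_{B'})\ge\mathbb E|\psi_B||\psi_{B'}|-4n^{-1/2}.
$$

Every bond between $B$ and $B'$ has $J_{xy}\ge j_R:=(4R)^{-3}$. On these bonds, replace $J_{xy}$ by $J_{xy}-j_R+j_Re^{-i\alpha}$, keeping the twist. The new modulus is at most $J_{xy}$. For each pair of blocks, the mean energy decreases by

$$
\tau\kappa^2j_RR^4\,\mathbb E\operatorname{Re}\big[(e^{-i\alpha}-1)\bar\psi_B\psi_{B'}\big]+O(n),
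$$

where the error accounts for the sampled sites. There are $4(L/R)^2$ pairs. Averaging (7) over samples and outcomes gives

$$
F(0)\le F(\varphi)+(L/R)^2\big[Cn-cR\,(A_R-4n^{-1/2})\big].
$$

This is (17). ∎

We prove (3), (4) and Theorem 2 together. In each case there is a reference configuration $u^0$, with constant transverse amplitude $r_*>0$, such that all spin configurations satisfy

$$
E(u)-E(u^0)\ge c\lambda\sum_x(r_x-r_*)^2-C\lambda^2N . \tag{18}
$$

For Theorem 1, this follows from (6) with $\lambda=\varepsilon$.

For Theorem 2, take $u^0$ constant with $z=z_*$ and $r_*=\sqrt{1-z_*^2}$. Completing the square around $z_*$ gives

$$
E(u)-E(u^0)\ge\tfrac12\langle z-z_*,(V+\tau Z_3)(z-z_*)\rangle\ge c\sum_x(z_x-z_*)^2, \tag{19}
$$

by Lemma 1 and $\tau Z_3>\Delta$. So (18) holds with $\lambda$ as small as we wish.

**Order on the first scale.** Assume that $\Upsilon\le\lambda L$. This includes the case $\varphi=0$. Use a product of smeared states along $u^0$ as a trial state for $F(0)$, and use $\operatorname{Ent}\rho_\varphi\le N\log(2S+1)$. This gives

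$$\operatorname{Tr}\rho_\varphi H_\varphi\le E(u^0)+\Upsilon+N\big(C\delta+T\log(1/\delta)\big).$$

Take $\delta=\lambda^2$, then $S$ and $L$ large and $T$ small. We obtain

$$
\mathbb E\Big[E(u)-E(u^0)+\tau\sum_{\{x,y\}}J_{xy}\big(r_xr_y-\operatorname{Re}\bar\xi_x\xi_y\big)\Big]\le C\lambda^2N . \tag{20}
$$

Together with (19), this proves the longitudinal claim in Theorem 2.

By (18) and (20), the spatial average of $\mathbb E(r_x-r_*)^2$ is at most $C\lambda$. So is the average of $\mathbb E|\xi_x-\xi_y|^2$ over nearest neighbors.

Let $d_R$ be the average over blocks of $\mathbb E\big||\psi_B|-r_*\big|$. The Poincaré inequality on a block gives $d_R\le CR\sqrt\lambda$.

**Passing to larger scales.** A block $B$ of side $2R$ consists of four mutually touching blocks $B_i$, and

$$
\Big(\frac14\sum_i|\psi_{B_i}|\Big)^2-|\psi_B|^2=\frac1{16}\sum_{i,k}\big(|\psi_{B_i}||\psi_{B_k}|-\operatorname{Re}\bar\psi_{B_i}\psi_{B_k}\big).
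$$

Hence $d_{2R}\le d_R+C\sqrt{A_R}$. Start at $R$ comparable to $\lambda^{-3/7}$ and sum (17) over the scales. This yields

$$
d_{L/8}\le C\big(\lambda^{1/14}+\sqrt{\Upsilon/L}\big)\le C\lambda^{1/14}. \tag{21}
$$

**Proof of (3).** Take $\varphi=0$. By (21), each of the 64 blocks of side $L/8$ has $|\psi_B|$ close to $r_*$ in mean. By (17), their phases are aligned up to an error that vanishes as $L\to\infty$. Therefore $\mathbb E\big||\psi_\Lambda|-r_*\big|$ is small, where $\psi_\Lambda$ is the average of $\xi$ over the torus.

By translation invariance,

$$
\mathbb E|\xi_x-\psi_\Lambda|^2=\mathbb E\Big[\frac1N\sum_yr_y^2-|\psi_\Lambda|^2\Big],
$$

which is also small. For all $x\ne y$, the transverse correlation $\kappa^2\,\mathbb E\operatorname{Re}\bar\xi_x\xi_y$ is thus within $\eta$ of $r_*^2$, once $\lambda$ is small and $S,L$ are large. This proves (3) and its counterpart in Theorem 2. ∎

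**Proof of (4).** If $\Upsilon>\lambda L$, the lower bound is immediate. Otherwise (21) applies. With probability at least $1/2$, all 64 blocks then have $|\psi_B|\ge r_*/2$.

Along a row of eight blocks that winds around the torus, the phase differences add up to $\varphi$ modulo $2\pi$. One of them has size at least $|\varphi|/8$. Hence $A_{L/8}\ge c\varphi^2$, and (17) gives $\Upsilon\ge cL\varphi^2-CL^{2/3}$.

For the upper bound, spread the twist uniformly by a gauge transformation, and use the untwisted Gibbs state as a trial state. This state is real, so the current terms vanish. Therefore

$$
\Upsilon\le CN\sum_{0<|v|<L/2}|v|^{-3}\Big(\frac{\varphi|v|}L\Big)^2\le CL\varphi^2 . \tag{22}
$$

This completes the proofs of Theorems 1 and 2. ∎

## 4. Conclusion

For large spin, the dipolar XXZ model on the triangular lattice has a supersolid phase in the thermodynamic limit at positive temperature. The results bear on the simulations in three ways.

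- The structure factor and the condensate both stay bounded away from zero as $L\to\infty$. The supersolid borders $\theta_c\approx-0.208$, which is near the tip of the crystal lobe seen in [1] at $\theta\approx-0.2$.

- The growth of the superfluid fraction with $L$ continues without bound, because a fixed twist costs free energy of order $L$. With nearest-neighbor tunneling, the computation (22) instead gives $\Upsilon\le C\varphi^2$, so the superfluid fraction stays bounded.

- Our argument gives no explicit value for $S_0$ or for the width of the strip, and Theorem 1 excludes $\mu=0$. Supersolidity at $S=1/2$ remains unproved. Lemma 6 does hold at that spin, but the starting estimate (20) and the Peierls bound use large $S$.

## References

1. M. Maik, P. Hauke, O. Dutta, J. Zakrzewski and M. Lewenstein, arXiv:1206.1752.
2. G. Murthy, D. Arovas and A. Auerbach, Phys. Rev. B **55**, 3104 (1997).
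3. S. Wessel and M. Troyer; D. Heidarian and K. Damle; R. Melko et al., Phys. Rev. Lett. **95**, 127205, 127206, 127207 (2005).
4. L. Pollet, J. Picon, H. P. Büchler and M. Troyer, arXiv:0906.2126.
5. J. Koziol, G. Morigi and K. P. Schmidt, arXiv:2311.10632.
6. L. Homeier, S. Hollerith, S. Geier, N.-C. Chiu, A. Browaeys and L. Pollet, arXiv:2407.12752.
7. M. S. Moeed, C. Pennaforti, A. Del Maestro and R. Melko, arXiv:2601.20058.
8. H. Kunz and C.-E. Pfister, Commun. Math. Phys. **46**, 245 (1976).
9. J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).
10. M. Biskup, L. Chayes and S. Starr, arXiv:math-ph/0509017.
11. E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973).
12. E. Presutti, *Scaling Limits in Statistical Mechanics and Microstructures in Continuum Mechanics* (Springer, 2009).
13. C. Yin and A. Lucas, arXiv:2603.13212.
14. F. J. Dyson, Commun. Math. Phys. **12**, 91 (1969).
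15. F. Brandão and A. Harrow, Commun. Math. Phys. **342**, 47 (2016).
16. A. Baernstein II, Contemp. Math. **201**, 227 (1997).
17. L. Bétermin and H. Knüpfer, arXiv:1704.02887.
18. Á. Timár, arXiv:0711.1713.
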